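\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}[theorem]

\newcommand\HOL{\mathsf{HOL}}
\newcommand\HP{\mathsf{HP}}
\newcommand\FA{\mathsf{2FA}}
\newcommand\Inf{\mathsf{Inf}}
\newcommand\DInf{\mathsf{DInf}}
\newcommand\Tally{\mathsf{Tally}}
\newcommand\ZF{\mathsf{ZF}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\DC{\mathsf{DC}}
\newcommand\GCH{\mathsf{GCH}}
\newcommand\Lang{\mathcal{L}}
\newcommand\Pow{\mathcal{P}}
\newcommand\Con{\textup{Con}}
\newcommand\fix{\textup{fix}}
\newcommand\cl{\textup{cl}}
\newcommand\gs{\mathsf{s}}
\newcommand\gk{\mathsf{k}}

\title{\textbf{Hume's Principle and the Axiom of Infinity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

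\begin{document}

\begin{abstract}
We ask whether Hume's Principle is deductively conservative over theories which already say that there are infinitely many objects. Mackereth and Avigad used Dedekind-finite domains to show that it is not conservative over pure $n$-th order logic, leaving the Dedekind-infinite case open. We settle that case at every order. For each finite $n\geq 2$, Hume's Principle is not conservative over $n$-th order logic with Dedekind infinity, even if the individuals are assumed to form a complete ordered field. In full simple type theory, however, it is conservative over every theory that proves the axiom of infinity. Both results hold for the one-sorted and the two-sorted versions of the principle, and the positive result uses no form of choice.
\end{abstract}

\maketitle

\tableofcontents

\section{A Hope for Hume's Principle}\label{sec:intro}

Hume's Principle introduces the cardinal numbers by saying when two of them are the same.
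\begin{itemize}
\item [] ($\HP$) $\#X=\#Y\leftrightarrow X\approx Y$.
\end{itemize}
Here $X\approx Y$ says that some relation matches the $X$s one-to-one with the $Y$s. Second-order logic derives the Peano axioms from $\HP$, and neo-Fregeans take this to show that arithmetic rests on logic and a definition. But a definition should teach us nothing new about the things we were discussing before it was laid down. Wright \cite{Wright}, adapting a notion of Field \cite{Field}, turns this thought into a requirement.
\begin{itemize}
\item [] \textsf{Conservativeness} Whatever follows about the non-numbers from $\HP$ and a theory of the non-numbers follows from that theory alone.
\end{itemize}
If consequence is semantic and the metatheory includes choice, the requirement is met, since one can add enough ordinals to any domain (see Weir \cite{Weir}). If consequence is deductive, it is not. Mackereth and Avigad \cite{MA} prove that $\HP$ is not conservative over pure $n$-th order logic for any $n\geq 2$. They prove this even for Heck's two-sorted Frege Arithmetic \cite{Heck}, which keeps the numbers apart from the old objects. In their countermodels the old objects are Dedekind-finite. Such a domain supports less arithmetic than $\HP$ provides, and a consistency statement detects the difference, much as in Shapiro's objection \cite{Shapiro} to Field.

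A reply suggests itself. Everyone knows that $\HP$ yields infinitely many objects, and perhaps that is the only news it brings. If so, it should be conservative over any theory that already has infinitely many objects, such as a theory of the points of space. There is some evidence for this hope. If the old objects are infinite and \textit{well-ordered}, then their initial segments can serve as numbers and can be coded by the old objects themselves, so conservativeness is immediate. Yet a well-ordering is a substantial assumption, and a theory of space has no need of it. The problem left open in \cite{MA} is whether infinity alone is enough.

This paper solves the problem. The answer turns out to depend on the logic.
\begin{enumerate}
\item \textit{At every finite order, infinity is not enough.} For $2\leq n<\omega$, $\HP$ is not conservative over $n$-th order logic with Dedekind infinity. Nor does it help to add any sentence that $\ZF+\DC$ proves to be true of the real line (Theorem \ref{thm:negative}).

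\item \textit{In full simple type theory, infinity is enough.} There $\HP$ proves about the non-numbers exactly what the axiom of infinity proves about an arbitrary non-empty set. So it is conservative over every theory that implies infinity (Theorem \ref{thm:positive} and Corollary \ref{cor:positive}).
\end{enumerate}

Section \ref{sec:theories} sets up the theories. Section \ref{sec:negative} proves the first result. Without choice, a set can have as many cardinalities of subsets as it has subsets. $\HP$ turns these cardinalities into objects and thereby buys an extra order of quantification. We build a symmetric extension in which this growth is repeated until it overtakes $n$-th order logic. Section \ref{sec:positive} proves the second result by showing that the growth can always be stopped in an inner model, which simple type theory is able to construct.

\section{Two Formulations: One Sort or Two}\label{sec:theories}

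\subsection{Higher-Order Logic}

\begin{definition}
The \textit{ground types} are $\iota$ (individuals) and $\nu$ (numbers), and they have order $1$. If $\tau_1,\dots,\tau_r$ are types and $r\geq1$, then $(\tau_1,\dots,\tau_r)$ is the type of relations among objects of these types. The $\tau_i$ are its \textit{components}, and its order is one more than the largest of their orders. A \textit{base type} is a type in which $\nu$ does not occur.
\end{definition}

\begin{definition}
Let $2\leq n\leq\omega$. The language $\Lang_n$ has variables of every base type of order at most $n$, with identity and application. $\HOL_n$ consists of classical many-sorted logic and the following axioms at each of its relation types.
\begin{enumerate}
\item (\textsf{Extensionality}) $\forall\vec x\,(X\vec x\leftrightarrow Y\vec x)\rightarrow X=Y$.
\item (\textsf{Comprehension}) $\exists X\forall\vec x\,(X\vec x\leftrightarrow\varphi)$, where $\varphi$ is any formula in which $X$ is not free.
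\end{enumerate}
\end{definition}

\noindent Thus $\HOL_2$ is second-order logic and $\HOL_\omega$ is simple type theory. No choice principle is included. We consider two axioms of infinity, both in $\Lang_2$; the second implies the first.
\begin{itemize}
\item [] ($\Inf$) There is no linear order of the individuals in which every non-empty set has a least and a greatest element.
\item [] ($\DInf$) There is an injection from the individuals to the individuals that omits some individual.
\end{itemize}
For a set $P$ of individuals, the objects \textit{over} $P$ are the members of $P$ and, recursively, the relations among objects over $P$. The relativization $\varphi^P$ restricts every quantifier of $\varphi$ to objects over $P$.

We reason in these logics informally, calling any collection of objects of one type a \textit{set}. In $\HOL_\omega$, finite products and disjoint unions, quotients, power sets and function sets are all available at the cost of finitely many orders. So are Hartogs' theorem, the comparability of well-orders, and recursion along a well-order with values in a given set. Given $\Inf$, the cardinalities of finite sets provide the natural numbers $\mathbb{N}$, and hence syntax and satisfaction relations for set structures.

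We write $A\preceq B$ if $A$ injects into $B$. A set $S$ \textit{has pairing} if it has two distinct elements $0,1$ and there is an injection $\langle\cdot,\cdot\rangle$ from $S\times S$ to $S$. In that case $S$ is Dedekind-infinite, and $\Pow(S)$ has pairing through the map
$$(A,B)\mapsto\{\langle0,a\rangle\mid a\in A\}\cup\{\langle1,b\rangle\mid b\in B\}.$$

\subsection{Adding Numbers}

\begin{definition}
The one-sorted theory $\HP_n$ extends $\HOL_n$ by an operator $\#$ from type $(\iota)$ to type $\iota$, the axiom $\HP$, and \textsf{Comprehension} for the extended language. $O(x)$ abbreviates $\neg\exists X\,(x=\#X)$.
\end{definition}

\noindent So $O$ is the set of non-numbers, the old objects. In the two-sorted formulation the old objects have a sort to themselves.

\begin{definition}
For finite $n$, the language $\Lang_n^+$ adds to $\Lang_n$ variables of type $\nu$, variables of all types of order $2$, and operators $\#_\iota$ and $\#_\nu$ from the types $(\iota)$ and $(\nu)$ to the type $\nu$. The language $\Lang_\omega^+$ has these operators and variables of all types. $\FA_n$ (\textit{Two-sorted Frege Arithmetic}) consists of \textsf{Extensionality} and \textsf{Comprehension} for $\Lang_n^+$ together with the following axioms, where $X$ and $Y$ have the appropriate types.
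\begin{enumerate}
\item $\#_\iota X=\#_\iota Y\leftrightarrow X\approx Y$.
\item $\#_\nu X=\#_\nu Y\leftrightarrow X\approx Y$.
\item $\#_\iota X=\#_\nu Y\leftrightarrow X\approx Y$.
\end{enumerate}
\end{definition}

\noindent For finite $n$ we allow only second-order quantification over numbers, while for $n=\omega$ we allow all orders. Each choice makes the corresponding theorem stronger.

\begin{definition}
Let $T$ be a set of $\Lang_n$-sentences.
\begin{enumerate}
\item $\FA_n$ is \textit{conservative over} $T$ if every $\Lang_n$-sentence provable in $\FA_n+T$ is provable in $\HOL_n+T$.
\item $\HP_n$ is \textit{Field-conservative over} $T$ if $\HOL_n+T\vdash\varphi$ whenever $\varphi$ is an $\Lang_n$-sentence and $\HP_n+\exists x\,O(x)+T^O\vdash\varphi^O$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:sorts}
For every $\Lang_n$-sentence $\varphi$, if $\FA_n\vdash\varphi$, then $\HP_n+\exists x\,O(x)\vdash\varphi^O$. Hence $\FA_n$ is conservative over $T$ whenever $\HP_n$ is Field-conservative over $T$.
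\end{prop}

\begin{proof}
Interpret $\iota$ as $O$, $\nu$ as the whole domain, and both operators as $\#$. For the second assertion, apply the first to $\chi\rightarrow\varphi$, where $\chi$ is a conjunction of members of $T$.
\end{proof}

\noindent It therefore suffices to prove the negative result for two sorts and the positive result for one.

\section{Non-Conservativeness at Finite Orders}\label{sec:negative}

Throughout this section $2\leq n<\omega$. Let $U_1$ be the collection of all individuals, and let $U_{j+1}$ be the collection of all subsets of $U_j$. So the members of $U_j$ have order $j$.

\subsection{Tallies}

\begin{definition}
A \textit{tally} from $X$ onto $I$ is a partial function $p$ from $X$ onto $I$ such that no fibre $p^{-1}[\{i\}]$ injects into the union of the other fibres.
\end{definition}

\noindent Families of this kind are the standard tool for embedding partial orders into the cardinals without choice; see Jech \cite{JechOrder}, Takahashi \cite{Takahashi} and Karagila \cite{Karagila}. We shall need tallies whose index sets are as large as the sets that carry them.

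\begin{lemma}\label{lem:tally}
Let $p$ be a tally from $X$ onto $I$.
\begin{enumerate}
\item If $Z,Z'\subseteq I$ and $p^{-1}[Z]\approx p^{-1}[Z']$, then $Z=Z'$.
\item If $u$ is a partial function from $I$ onto $J$, then $u\circ p$ is a tally from $X$ onto $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $i\in Z\setminus Z'$, the bijection injects the fibre of $i$ into the union of the other fibres. The case $i\in Z'\setminus Z$ is symmetric.

(2) Every fibre of $u\circ p$ includes some fibre $A$ of $p$, and the other fibres of $u\circ p$ are unions of fibres of $p$ other than $A$.
\end{proof}

\begin{definition}
$\Tally_n$ says that $U_1$ has pairing and that there are sets $I_j\subseteq U_j$ and functions $p_j$, for $1\leq j<n$, such that
\begin{enumerate}
\item $p_1$ is a tally from $U_1$ onto $I_1$;
\item $p_{j+1}$ is a tally from $\Pow(I_j)$ onto $I_{j+1}$ whenever $j+1<n$; and
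\item $I_{n-1}=U_{n-1}$.
\end{enumerate}
\end{definition}

\noindent The function $p_j$ and the injections that it must exclude are relations on $U_j$, so they have order $j+1\leq n$. Thus $\Tally_n$ is an $\Lang_n$-sentence. Its point is that it makes the numbers at least as numerous as the sets of the highest order.

\begin{lemma}[$\FA_n$]\label{lem:injection}
Assume $\Tally_n$. Then some $\Lang_n^+$-formula with parameters defines an injection from $U_n$ into the numbers.
\end{lemma}

\begin{proof}
For $1\leq j<n$ we define an injection $h_j$ from $\Pow(I_j)$ into the numbers, by recursion in the metatheory. Let
$$h_1(Z)=\#_\iota\bigl(p_1^{-1}[Z]\bigr),\qquad h_{j+1}(Z)=\#_\nu\bigl(h_j[\,p_{j+1}^{-1}[Z]\,]\bigr).$$
The sets to which the operators are applied exist by \textsf{Comprehension}. The map $h_1$ is injective by the first axiom of $\FA_n$ and Lemma \ref{lem:tally}(1).

Suppose that $h_j$ is injective and $h_{j+1}(Z)=h_{j+1}(Z')$. By the second axiom there is a bijection $R$ from $h_j[p_{j+1}^{-1}[Z]]$ to $h_j[p_{j+1}^{-1}[Z']]$. The formula $R(h_j(x),h_j(y))$ defines a relation on $U_{j+1}$. This relation has order $j+2\leq n$, so it exists by \textsf{Comprehension}. It is a bijection from $p_{j+1}^{-1}[Z]$ to $p_{j+1}^{-1}[Z']$, and therefore $Z=Z'$.

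Finally, $\Pow(I_{n-1})=U_n$, so $h_{n-1}$ is as required.
\end{proof}

\subsection{From Tallies to Consistency}

We use the Second Incompleteness Theorem in the form due to Feferman \cite{Feferman}: no consistent recursively axiomatized theory interprets Peano arithmetic together with the standard statement of its own consistency.

\begin{lemma}\label{lem:goedel}
Let $\theta$ be an $\Lang_n$-sentence such that $\HOL_n+\theta+\Tally_n$ is consistent. Then $\FA_n$ is not conservative over $\theta$.
\end{lemma}

\begin{proof}
We first pass to a language with finitely many sorts. Let $\Lang^{\textup{mon}}$ have the sorts $U_1,\dots,U_n$, membership between adjacent sorts, and symbols $0$, $1$ and $\langle\cdot,\cdot\rangle$ on $U_1$. Pairing lifts from $U_1$ to every $U_j$, and taking singletons embeds $U_j$ in $U_{j+1}$. So, by recursion on types, each base type of order $j$ is coded by a definable part of $U_j$. This gives the usual translation $\varphi\mapsto\varphi^*$ from $\Lang_n$ to $\Lang^{\textup{mon}}$, and $\HOL_n$ proves $\varphi\leftrightarrow\varphi^*$ whenever the new symbols denote a pairing.

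Let $\Theta$ consist of \textsf{Extensionality} and \textsf{Comprehension} for $\Lang^{\textup{mon}}$, the axiom that the new symbols denote a pairing, and $(\theta\land\Tally_n)^*$. Then $\Theta$ is consistent, and it proves the translation of every theorem of $\HOL_n+\theta+\Tally_n$. Let $\Con(\Theta)$ be the $\Lang_2$-sentence saying that the consistency statement for $\Theta$ holds in every model of the second-order Peano axioms whose elements are individuals. Pairing yields such a model. So by the Second Incompleteness Theorem, $\Theta$ does not prove $\Con(\Theta)^*$, and hence
$$\HOL_n+\theta\nvdash\Tally_n\rightarrow\Con(\Theta).$$

It remains to derive $\Con(\Theta)$ in $\FA_n+\theta+\Tally_n$. Fix a pairing on $U_1$ and a model of the second-order Peano axioms in $U_1$, which we use to code syntax. Let $h$ be the injection from Lemma \ref{lem:injection}, and let $D$ be its range. Composing $h$ with singleton maps embeds every $U_j$ in $D$. By \textsf{Comprehension}, the $\Lang^{\textup{mon}}$-structure on $U_1,\dots,U_n$ therefore has an isomorphic copy $\mathfrak{A}$ whose sorts are subsets of $D$ and whose relations are second-order relations among numbers. The pairing on $U_n$ and the model of arithmetic are copied into $D$ in the same way.

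So finite sequences from $D$ are coded in $D$. Second-order logic now yields a satisfaction relation $\textup{Sat}$ for $\mathfrak{A}$ and proves that any set of sentences true in $\mathfrak{A}$ is consistent. The finitely many axioms of $\Theta$ other than \textsf{Comprehension} are true in $\mathfrak{A}$ by the Tarski biconditionals. For \textsf{Comprehension}, take any code of a formula $\psi(x)$, with $x$ of sort $U_j$ and $j<n$, and any assignment to its parameters. The condition ``the copy of $x$ satisfies $\psi$ in $\mathfrak{A}$'' is a single $\Lang_n^+$-formula, with $\textup{Sat}$ among its parameters. So it defines a member of $U_{j+1}$, whose copy is the required witness in $\mathfrak{A}$. Thus $\mathfrak{A}$ satisfies all of $\Theta$, and $\Con(\Theta)$ follows.
\end{proof}

\subsection{A Model with Tallies}

We now show that $\Tally_n$ can be true of the real line. Put $m=n-2$ and work in a model $V$ of $\ZFC+\GCH$. We add Cohen subsets of $\omega_0,\dots,\omega_m$ and divide them into blocks, which will be the fibres of the tallies. The difficulty lies in the last tally. Its index set must be all of $\Pow^{m+1}(\omega)$, and this set depends on the generic sets being added. We therefore let the index of a block mention other generic sets.

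\begin{definition}
The set $\Lambda$ of \textit{labels} is the least set that contains $(k,\alpha,t,\xi)$ whenever $k\leq m$ and $\alpha,\xi<\omega_{k+1}$, and either $t$ is empty, or $k=m$ and $t\in\Lambda^\omega$. This label has \textit{level} $k$, its \textit{parents} are the entries of $t$, and its \textit{block} is
$$B(k,\alpha,t)=\{(k,\alpha,t,\eta)\mid\eta<\omega_{k+1}\}.$$
A set of labels is \textit{closed} if it contains the parents of its members, and $\cl(E)$ is the least closed set that includes $E$.
\end{definition}

\noindent The parent relation is well-founded. The rank of a label in this relation is a countable ordinal, which we call its \textit{height}. If $E$ is countable, so is $\cl(E)$. By $\GCH$, the set $\Lambda_k$ of labels of level $k$ has size $\omega_{k+1}$.

Let $G$ be the group of permutations $\pi$ of $\Lambda$ that map every block $B(k,\alpha,t)$ onto $B(k,\alpha,\pi\circ t)$. Any choice of bijections from $B(k,\alpha,t)$ to $B(k,\alpha,\pi\circ t)$, made by recursion on height, determines a member of $G$. Let $\fix(E)$ be the pointwise stabilizer of $E$ in $G$.

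For $k\leq m$, let $\mathbb{P}_k$ consist of the partial functions from $\Lambda_k\times\omega_k$ to $2$ of size less than $\omega_k$. Let $\mathbb{P}=\prod_{k\leq m}\mathbb{P}_k$, and let $H$ be $\mathbb{P}$-generic, with first factor $H_0$. We use two standard facts about this Easton product \cite[Chapter 15]{JechSet}.
\begin{itemize}
\item [] (E1) $V[H]$ has the same cardinals as $V$, and $2^{\omega_k}=\omega_{k+1}$ holds in $V[H]$ for $k\leq m$.
\item [] (E2) Every function from $\omega$ to $V$ that lies in $V[H]$ lies in $V[H_0]$.
\end{itemize}
Each label $\lambda$ of level $k$ gives a generic set $c_\lambda\subseteq\omega_k$ with canonical name $\dot c_\lambda$, and these sets are forced to be pairwise distinct. The group $G$ acts on $\mathbb{P}$ by permuting labels, and $\pi\dot c_\lambda=\dot c_{\pi\lambda}$.

Let $W$ be the symmetric extension given by the filter that the groups $\fix(E)$ generate, for countable $E\subseteq\Lambda$. Thus $W$ is a transitive model of $\ZF$ with $V\subseteq W\subseteq V[H]$. Every member of $W$ has a hereditarily symmetric name, and that name is fixed by $\fix(E)$ for some countable closed $E\in V$, called a \textit{support}. Moreover, $p\Vdash\varphi(\dot x)$ implies $\pi p\Vdash\varphi(\pi\dot x)$ for $\pi\in G$ \cite[Chapters 14 and 15]{JechSet}.

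Write $c_t$ for the sequence of the $c_\lambda$ along $t$, and put
$$C_k=\{c_\lambda\mid\lambda\in\Lambda_k\},\qquad C=\bigcup_{k\leq m}C_k,\qquad J=\{c_t\mid t\in(\Lambda^\omega)^V\text{ or }t\text{ is empty}\}.$$
Define $q_k$ on $C_k$ by $q_k(c_{(k,\alpha,t,\xi)})=\alpha$ if $k<m$, and by $q_m(c_{(m,\alpha,t,\xi)})=(\alpha,c_t)$. The canonical names of all these objects are $G$-invariant and hereditarily symmetric, so the objects lie in $W$.

\begin{lemma}\label{lem:dc}
$W\models\DC$.
\end{lemma}

\begin{proof}
Since $V[H]$ satisfies choice, it suffices to show that $W$ contains every sequence $\langle x_i\mid i<\omega\rangle\in V[H]$ of members of $W$. Choose a hereditarily symmetric name for each $x_i$. By (E2), the sequence of names lies in $V[H_0]$. Since $\mathbb{P}_0$ is ccc, these names all occur in some sequence $\langle\dot y_j\mid j<\omega\rangle\in V$ of hereditarily symmetric names. The union of countably many supports is a support, so $\langle\dot y_j^H\mid j<\omega\rangle\in W$. Fix $r:\omega\to\omega$ in $V[H_0]$ with $x_i=\dot y_{r(i)}^H$. A nice $\mathbb{P}_0$-name for $r$ mentions only countably many labels, so $r\in W$. Hence $\langle x_i\mid i<\omega\rangle\in W$.
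\end{proof}

\begin{lemma}\label{lem:move}
In $V$, let $D\subseteq\Lambda$ be countable and closed, let $\lambda\in\Lambda\setminus D$, and let $p\in\mathbb{P}$. There is some $\pi\in\fix(D)$ such that $\pi\lambda\neq\lambda$ and $\pi p$ is compatible with $p$.
\end{lemma}

\begin{proof}
Let $Z$ consist of $\lambda$ and the labels mentioned in $p$. A block of level $k$ has size $\omega_{k+1}$, and it meets $Z\cup D$ in at most $\omega_k$ labels. We define $\pi$ by recursion on height, so that it fixes each member of $D$ and sends each member of $Z\setminus D$ outside $Z$.

Suppose that $\pi\circ t$ has been defined. If $B(k,\alpha,t)$ meets $D$, then the entries of $t$ lie in $D$, so $\pi\circ t=t$ and the block is to be mapped to itself. In either case, the sizes above allow us to choose a bijection from $B(k,\alpha,t)$ to $B(k,\alpha,\pi\circ t)$ that meets both requirements.

Now $\pi\lambda\neq\lambda$. Any label mentioned in both $p$ and $\pi p$ lies in $D$, and there the two conditions agree.
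\end{proof}

\begin{lemma}\label{lem:fibres}
In $W$, each $q_k$ is a tally. Its range is $\omega_{k+1}$ if $k<m$, and $\omega_{m+1}\times J$ if $k=m$.
\end{lemma}

\begin{proof}
The ranges are clear, and the fibres correspond to the blocks. Let $f\in W$ be an injective partial function from $C$ to $C$, and let $\dot f$ be a name for it with support $E$. We show that $f(c_\lambda)=c_\lambda$ whenever $\lambda\notin E$ and $f(c_\lambda)$ is defined. Since no block is included in $E$, it will follow that no fibre injects into the union of the others.

Suppose that $f(c_\lambda)=c_\mu$. Fix $p\in H$ forcing that $\dot f$ is an injective function and $\dot f(\dot c_\lambda)=\dot c_\mu$. We claim that $\mu\in D$, where $D=E\cup\cl(\{\lambda\})$. Otherwise, Lemma \ref{lem:move} gives some $\pi\in\fix(D)$ that moves $\mu$ and has $\pi p$ compatible with $p$. Then $\pi p\Vdash\dot f(\dot c_\lambda)=\dot c_{\pi\mu}$, so a common extension of $p$ and $\pi p$ forces $\dot c_\mu=\dot c_{\pi\mu}$, which is impossible. The same argument, using injectivity in place of functionality, shows that $\lambda\in E\cup\cl(\{\mu\})$.

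Now assume $\lambda\notin E$. Then $\lambda\in\cl(\{\mu\})$. Since $E$ is closed, $\mu\notin E$, and so $\mu\in\cl(\{\lambda\})$. Comparing heights gives $\lambda=\mu$.
\end{proof}

\begin{lemma}\label{lem:index}
In $W$, there is a partial function from $\omega_{m+1}\times J$ onto $\Pow^{m+1}(\omega)$.
\end{lemma}

\begin{proof}
Let $Y=\Pow^{m+1}(\omega)^W$. In $V$, fix a sequence $\langle\dot x_\beta\mid\beta<\delta\rangle$ of hereditarily symmetric names whose values include every member of $Y$. For each $\beta$, fix $t_\beta\in\Lambda^\omega$ enumerating a support of $\dot x_\beta$. Define
$$F(\beta,c_{\pi\circ t_\beta})=(\pi\dot x_\beta)^H\qquad(\beta<\delta,\ \pi\in G).$$
This is well-defined. For if $c_{\pi\circ t_\beta}=c_{\rho\circ t_\beta}$, then $\pi$ and $\rho$ agree on a support of $\dot x_\beta$, so $\pi\dot x_\beta=\rho\dot x_\beta$. The canonical name for $F$ is $G$-invariant and hereditarily symmetric. So $F\in W$ is a partial function on $\delta\times J$ whose range includes $Y$.

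In $W$, let $A$ be the set of $\beta<\delta$ such that some member of $Y$ lies in $F[\{\beta\}\times J]$ but not in $F[\beta\times J]$. Then $Y\subseteq F[A\times J]$. In $V[H]$, choosing such a member for each $\beta\in A$ injects $A$ into $Y$, and $|Y|\leq\omega_{m+1}$ by (E1). So the order type of $A$ is less than $\omega_{m+2}$, and $V$ contains a surjection from $\omega_{m+1}$ onto this order type. Composing with $F$ and discarding values outside $Y$ gives the required function in $W$.
\end{proof}

\begin{theorem}\label{thm:model}
In $W$, $\Tally_n$ is true in the full type structure over the real line.
\end{theorem}

\begin{proof}
Since $\mathbb{R}\approx\Pow(\omega)$, we may take $U_j=\Pow^j(\omega)^W$. Then $U_1$ has pairing. Let $I_0=\omega$, and let $i_0$ be the identity on $\omega$. For $1\leq k\leq m$, fix in $V$ an injection $i_k$ from $\omega_k$ into $\Pow^k(\omega)^V\subseteq U_k$, and let $I_k$ be its range. Let $I_{m+1}=U_{m+1}$.

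For $k\leq m$, the map $c\mapsto i_k[c]$ injects $C_k$ into $\Pow(I_k)$. It turns $q_k$ into a tally from $\Pow(I_k)$, by Lemma \ref{lem:fibres}. Compose this tally with $i_{k+1}$ if $k<m$, and with the function from Lemma \ref{lem:index} if $k=m$. By Lemma \ref{lem:tally}(2), the result is a tally $p_{k+1}$ from $\Pow(I_k)$ onto $I_{k+1}$. Since $\Pow(I_0)=U_1$ and $m+1=n-1$, these tallies witness $\Tally_n$.
\end{proof}

\subsection{Non-Conservativeness}

\begin{theorem}\label{thm:negative}
Let $2\leq n<\omega$, and let $\theta$ be an $\Lang_n$-sentence that $\ZF+\DC$ proves to be true in the full type structure over the real line. Then $\FA_n$ is not conservative over $\theta$, and $\HP_n$ is not Field-conservative over $\theta$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dc} and Theorem \ref{thm:model}, $W$ has a model of $\HOL_n+\theta+\Tally_n$. The consistency of this theory is an arithmetical statement, so it holds in the ground model, which we may take to be $L$. Hence the theory is consistent. Now apply Lemma \ref{lem:goedel} and Proposition \ref{prop:sorts}.
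\end{proof}

\begin{corollary}
For every finite $n\geq2$, $\FA_n$ is not conservative over any of the following: $\Inf$; $\DInf$; the assertion that the individuals form a complete ordered field and that dependent choice holds for relations among them. For $n=2$, this remains true when $\FA_2$ is weakened to its first axiom.\footnote{This weakening is the theory called $\mathsf{w2FA}$ in \cite{MA}.}
\end{corollary}

\begin{proof}
Each of these sentences satisfies the hypothesis of Theorem \ref{thm:negative}. When $n=2$, Lemma \ref{lem:injection} uses only $h_1$, and the operators are used nowhere else in the proof of Lemma \ref{lem:goedel}.
\end{proof}

\section{Conservativeness in Simple Type Theory}\label{sec:positive}

The previous section shows that passing from a set to the cardinalities of its subsets can be as expansive as passing to its power set. To interpret $\HP$, we need a set large enough to contain the cardinalities of all its own subsets. We first obtain such a set from a weak choice principle. We then show that this principle holds in an inner model that retains any prescribed part of the type structure.

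\subsection{Counting Cardinalities}

The hypothesis of the next lemma is a local instance of Blass's principle of Small Violations of Choice \cite{Blass}. The proof uses no axiom of infinity, and it works equally well when $S$ and $K$ are built over different ground types.

\begin{lemma}[$\HOL_\omega$]\label{lem:count}
Suppose that $S$ has pairing, $K$ is well-ordered, and some function maps $K\times S$ onto $\Pow(\Pow(S))$. Then for every $P\subseteq S$ there are a set $N$ and a surjection $\#:\Pow(P\sqcup N)\to N$ such that $\#Y=\#Y'$ if and only if $Y\approx Y'$.
\end{lemma}

\begin{proof}
Let $T=\Pow(S)$ and $X=\Pow(T)$. Both have pairing, $S\preceq T\preceq X$, and $\Pow(S\times S)\preceq T$. Also $X^T\approx\Pow(T\times T)\preceq X$. Consequently,
\begin{equation}\label{eq:exp}
A\preceq T\text{ and }B\preceq X\quad\text{imply}\quad B^A\preceq X.
\end{equation}
View the given surjection as a family of functions $e_k:S\to X$, for $k\in K$, whose ranges cover $X$. By discarding each $k$ for which $e_k$ has occurred earlier, we may assume that the $e_k$ are distinct. Then $K\preceq X^S\preceq X$ by \eqref{eq:exp}. Let $K^+$ be $K$ with a new greatest element. Since $X$ has pairing, $K^+\preceq X$.

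A \textit{presentation} is a symmetric and transitive relation $E$ on $X$, and $X/E$ is the set of its equivalence classes. Identify two presentations $E$ and $E'$ when $X/E\approx X/E'$, and let $Q$ be the resulting quotient. We claim that some partial function maps $X$ onto $Q$.

Fix a presentation $E$. For each class $c\in X/E$, let $k(c)$ be the least $k$ such that the range of $e_k$ meets $c$. For $k\in K$, let
$$E_k=\{(s,s')\in S\times S\mid e_k(s),e_k(s')\in c\text{ for some }c\in X/E\text{ with }k(c)=k\}.$$
The map $c\mapsto(k(c),e_{k(c)}^{-1}[c])$ is a bijection from $X/E$ onto
$$\{(k,d)\mid k\in K\land d\in S/E_k\}.$$
For $r\subseteq S\times S$, let $f_E(r)$ be the unique element of $K^+$ whose set of predecessors is order-isomorphic to $\{k\in K\mid E_k=r\}$.

Suppose that $f_E=f_{E'}$. For each $r$ there is a unique order isomorphism from $\{k\mid E_k=r\}$ to $\{k\mid E'_k=r\}$. The union of these isomorphisms is a permutation $g$ of $K$ with $E'_{g(k)}=E_k$. So $(k,d)\mapsto(g(k),d)$ shows that $X/E\approx X/E'$. Thus $f_E$ determines the class of $E$ in $Q$. The functions $f_E$ belong to $(K^+)^{\Pow(S\times S)}$, which injects into $X$ by \eqref{eq:exp}. This proves the claim.

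Since $P\preceq X$ and $X$ has pairing, there is a partial function $u$ from $X$ onto $P\sqcup Q$. For $Y\subseteq P\sqcup Q$, let
$$E_Y=\{(x,x')\mid u(x)=u(x')\in Y\},$$
and let $\#Y\in Q$ be the class of $E_Y$. As $X/E_Y\approx Y$, we have $\#Y=\#Y'$ if and only if $Y\approx Y'$. Finally, let $N$ be the least fixed point of the monotone operation $A\mapsto\{\#Y\mid Y\subseteq P\sqcup A\}$ on $\Pow(Q)$, and restrict $\#$ to $\Pow(P\sqcup N)$.
\end{proof}

\subsection{An Inner Model}

In $\ZF$, one would secure the hypothesis of Lemma \ref{lem:count} by passing to a model of the form $L(S)$. We use a typed version of this construction. To avoid having to show that the inner model can define its own hierarchy, we put the enumeration that we need into the model as we build it.

Consider types over two new ground types $\gs$ and $\gk$. Let $\Sigma$ be a finite set of such types that is closed under components and contains $((\gs))$, $(\gk,\gk)$ and $(\gk,\gs,(\gs))$. A \textit{$\Sigma$-formula} is one whose variables all have types in $\Sigma$. The following is a lemma scheme, with one instance for each $\Sigma$ and each finite list of relation symbols on $\gs$ whose types lie in $\Sigma$.

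\begin{lemma}[$\HOL_\omega+\Inf$]\label{lem:inner}
Let $S$ be a set with pairing, and let $R_1,\dots,R_l$ be relations on $S$. There are a well-ordered set $K$ and a structure $\mathfrak{M}=\langle M_\tau\mid\tau\in\Sigma\rangle$ such that
\begin{enumerate}
\item $M_\gs=S$, $M_\gk=K$, and $M_{(\tau_1,\dots,\tau_r)}\subseteq\Pow(M_{\tau_1}\times\dots\times M_{\tau_r})$;
\item $\mathfrak{M}$ satisfies \textsf{Extensionality} and \textsf{Comprehension} for $\Sigma$-formulas at all relation types in $\Sigma$;
\item $\mathfrak{M}$ contains $R_1,\dots,R_l$ and the ordering of $K$; and
\item there is some $e\in M_{(\gk,\gs,(\gs))}$ such that every member of $M_{((\gs))}$ has the form $\{Z\mid e(k,s,Z)\}$ for some $k\in K$ and $s\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hartogs' theorem, fix a well-ordered set $K$ that does not inject into $\Pow^3(S)$. For $\tau\in\Sigma$, let $A_\tau$ be the set of all objects of type $\tau$ over $S$ and $K$, and let $A$ be the disjoint union of the $A_\tau$. Fix a well-ordered set $\Omega$ that does not inject into $\Pow(A)$. The pairing on $S$ lets us code the members of $S^j$ by members of $S$, uniformly in $j\in\mathbb{N}$.

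A \textit{batch} of type $\tau$ is a partial function from $S$ to $A_\tau$, where $\tau\in\Sigma$ is a relation type. We choose batches $g_\alpha$ by recursion on $\alpha\in\Omega$ until the process stops. Given the $g_\beta$ for $\beta<\alpha$, define $\mathfrak{M}^\alpha$ as follows. Its ground sorts are $S$ and $K$, and for a relation type $\tau$, $M^\alpha_\tau$ is the union of the ranges of the earlier batches of type $\tau$. We maintain that $\mathfrak{M}^\alpha$ satisfies (1), and that each batch contains an object of its type that occurs in no earlier batch of that type.

We first enumerate $M^\alpha_{((\gs))}$. Let $B$ be the set of $\beta<\alpha$ such that $g_\beta$ has type $((\gs))$. Each such batch adds a new object, so $\beta\mapsto M^\beta_{((\gs))}$ injects $B$ into $\Pow^3(S)$. Hence $K$ does not embed in $B$, and there is a unique isomorphism $b$ from an initial segment of $K$ onto $B$. Let
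$$e^\alpha=\{(k,s,Z)\mid g_{b(k)}(s)\text{ is defined and }Z\in g_{b(k)}(s)\}.$$
By (1), $e^\alpha\subseteq K\times S\times M^\alpha_{(\gs)}$. Every member of $M^\alpha_{((\gs))}$ is $\{Z\mid e^\alpha(k,s,Z)\}$ for some $k$ and $s$. Expand $\mathfrak{M}^\alpha$ by predicates for $e^\alpha$, the relations $R_i$, and the ordering of $K$.

An \textit{instruction} at stage $\alpha$ consists of the following data.
\begin{itemize}
\item [] (a) A $\Sigma$-formula $\psi(\vec x,\vec y)$ of the expanded language, where the types of $\vec x$ are the components of some $\tau\in\Sigma$. The variables $\vec y$ are its parameters.
\item [] (b) An element of $K$ for each parameter of type $\gk$.
\item [] (c) For each parameter of a relation type, some $\beta<\alpha$ such that $g_\beta$ has that type.
\end{itemize}
An instruction determines a batch of type $\tau$. Given $s\in S$, decode from it one element $s_y\in S$ for each parameter $y$ not of type $\gk$. Assign to $y$ the value $s_y$ if $y$ has type $\gs$, the value $g_\beta(s_y)$ if $y$ is associated with $\beta$ in (c), and the value given in (b) otherwise. The value of the batch at $s$ is the relation that $\psi$ defines in the expanded structure under this assignment. It is undefined if the decoding or some $g_\beta(s_y)$ is undefined. Every relation of a type in $\Sigma$ that is definable with parameters in the expanded structure occurs in the batch of some instruction.

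Instructions are finite sequences from well-ordered sets, so they are well-ordered first by length and then lexicographically. If the batch of some instruction has a value outside the corresponding $M^\alpha_\tau$, let $g_\alpha$ be the batch of the least such instruction. Otherwise stop. The values of $g_\alpha$ are relations on the sorts of $\mathfrak{M}^\alpha$, so (1) is maintained.

The process stops at some $\alpha$, since otherwise $\alpha\mapsto\mathfrak{M}^\alpha$ would inject $\Omega$ into $\Pow(A)$. Let $\mathfrak{M}=\mathfrak{M}^\alpha$ and $e=e^\alpha$. Every relation of a type in $\Sigma$ that is definable in the expanded structure belongs to $\mathfrak{M}$. This gives \textsf{Comprehension}, (3) and (4). \textsf{Extensionality} follows from (1).
\end{proof}

\subsection{Equivalence with Infinity}

\begin{theorem}\label{thm:positive}
For every $\Lang_\omega$-sentence $\varphi$, the following are equivalent.
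\begin{enumerate}
\item $\FA_\omega\vdash\varphi$.
\item $\HP_\omega+\exists x\,O(x)\vdash\varphi^O$.
\item $\HOL_\omega+\Inf\vdash\forall P\,(\exists x\,P(x)\rightarrow\varphi^P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\to$ (2) is Proposition \ref{prop:sorts}.

(3) $\to$ (1). Work in $\FA_\omega$. By Frege's Theorem, the numbers are Dedekind-infinite. So the type structure over the disjoint union of the individuals and the numbers satisfies $\HOL_\omega+\Inf$. By (3), $\varphi^P$ holds in it when $P$ is the copy of the individuals. The types over this copy are isomorphic to the base types, by \textsf{Comprehension} at each type in turn. Hence $\varphi$ holds.

(2) $\to$ (3). Fix a derivation $d$ witnessing (2). Let $\Gamma$ be the closure under components of $\iota$ and the types occurring in $\varphi$. A \textit{$\Gamma$-structure} $\mathfrak{D}$ has a non-empty sort $D_\tau$ for each $\tau\in\Gamma$ and an application relation for each relation type in $\Gamma$. Call it \textit{full} if, for each $\tau=(\tau_1,\dots,\tau_r)\in\Gamma$, every relation on $D_{\tau_1}\times\dots\times D_{\tau_r}$ is the extension of exactly one member of $D_\tau$.

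We first give an argument in type theory over the ground types $\gs$ and $\gk$. Its hypotheses are the following.
\begin{itemize}
\item [] (i) $\gs$ has pairing, $\gk$ is well-ordered, and some relation $e$ enumerates the objects of type $((\gs))$ as in Lemma \ref{lem:inner}(4).
\item [] (ii) $\mathfrak{D}$ is a full $\Gamma$-structure whose sorts are sets of objects of type $\gs$.
\end{itemize}
By (i) and Lemma \ref{lem:count}, there are $N$ and $\#$ such that the type structure over $D_\iota\sqcup N$ satisfies the axioms of $\HP_\omega$, and its non-numbers are exactly the members of $D_\iota$. Following the derivation $d$ in this structure yields $\varphi^{D_\iota}$. By (ii), the types in $\Gamma$ over $D_\iota$ are isomorphic to the sorts of $\mathfrak{D}$. Hence $\mathfrak{D}\models\varphi$.

This argument is a single finite derivation, determined by $d$. So it uses \textsf{Extensionality} and \textsf{Comprehension} only within some finite set $\Sigma$ of types. Enlarge $\Sigma$ so that Lemma \ref{lem:inner} applies.

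Now work in $\HOL_\omega+\Inf$, and let $P$ be a non-empty set of individuals. Let $\mathfrak{D}$ be the full $\Gamma$-structure of all objects over $P$, so that $\varphi^P$ is equivalent to $\mathfrak{D}\models\varphi$. Let $S_0$ be the disjoint union of its sorts, and let $S=\Pow(\mathbb{N}\times S_0)$. Then $S$ has pairing and $S_0\preceq S$, so we may regard the sorts of $\mathfrak{D}$ as subsets of $S$. Apply Lemma \ref{lem:inner} to $S$, taking as the $R_i$ the graph of the pairing function and the sorts and relations of $\mathfrak{D}$.

The resulting structure $\mathfrak{M}$ satisfies (i) by Lemma \ref{lem:inner}(3) and (4). It satisfies (ii) because each of its relations on the sorts of $\mathfrak{D}$ is an actual relation, and so is represented in $\mathfrak{D}$. By Lemma \ref{lem:inner}(2), the argument above is sound in $\mathfrak{M}$. Thus $\mathfrak{M}$ satisfies ``$\mathfrak{D}\models\varphi$''. This statement quantifies only over members of $S$, so it is true. Therefore $\varphi^P$ holds.
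\end{proof}

\begin{corollary}\label{cor:positive}
Let $T$ be any set of $\Lang_\omega$-sentences such that $\HOL_\omega+T\vdash\Inf$. Then $\HP_\omega$ is Field-conservative over $T$, and $\FA_\omega$ is conservative over $T$.
\end{corollary}

\begin{proof}
Suppose that $\HP_\omega+\exists x\,O(x)+T^O\vdash\varphi^O$. Then condition (2) of Theorem \ref{thm:positive} holds for $\chi\rightarrow\varphi$, where $\chi$ is some conjunction of members of $T$. Taking $P$ in (3) to be the set of all individuals gives $\HOL_\omega+\Inf\vdash\chi\rightarrow\varphi$, and so $\HOL_\omega+T\vdash\varphi$. The second assertion follows by Proposition \ref{prop:sorts}.
\end{proof}

\section{Concluding Remarks}

We asked whether Hume's Principle tells us anything about the old objects once we know that there are infinitely many of them. In a logic with a highest order, it does. The numbers can encode all the sets of that order, and quantification over sets of numbers then yields a truth definition that the logic lacks. This happens over a domain as familiar as the real line, and in the presence of dependent choice. So the failure of conservativeness found in \cite{MA} cannot be blamed on Dedekind-finite domains.

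In simple type theory there is no highest order, and the same strength is already available. There the consequences of Hume's Principle for the old objects are exactly those of placing them inside an infinite domain. A neo-Fregean who accepts all finite types and restricts \textsf{Conservativeness} to theories that imply infinity can therefore have it in its deductive form, without any appeal to choice.

One quantitative question remains. By Theorem \ref{thm:positive}, each $\Lang_n$-theorem of $\FA_n+\Inf$ is provable in $\HOL_{n+c}+\Inf$ for some finite $c$, and by Theorem \ref{thm:negative} we cannot always take $c=0$. We have not determined how many additional orders are needed.

\end{document}
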